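\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Nf}{N_{\!f}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\avv}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\newcommand{\be}{{\bf e}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\gm}{\gamma_m}
\begin{document}

\title{Universality of Heat and Momentum Transport in Unconventional
Superconductors with Extended Impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, within the self-consistent quasiclassical $t$-matrix theory, that the
residual thermal conductivity and viscosity of a nodal superconductor remain
{\it universal} when the impurities scatter in any finite number of channels,
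with any generic set of phase shifts. The proof holds in two and three
dimensions, for real and chiral order parameters with line nodes and stable point
nodes. It includes all ladder vertex corrections and the off-diagonal
self-energy. Deviations from the universal values are at most of relative order
$1/\ln(\Delta_0/\gamma)$, where $\gamma$ is the impurity bandwidth, and this
order is attained. At any impurity concentration, vertex corrections can reduce
the diagonal coefficients by at most a factor of two. We also show that the
excitation spectrum alone does not decide universality: a state with the same
$|\Delta|$ as the $E_{2u}$ model of UPt$_3$ has a $c$-axis heat conductivity that
depends on the phase shift even in the dilute limit.
\end{abstract}
\maketitle
\noindent PACS: 74.25.Fy, 74.25.Ld, 74.62.Dh, 74.70.Tx
\medskip

We study the heat current and the momentum current (sound attenuation) at
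$T\to0$ in a superconductor whose gap has nodes. Following Lee's result for charge
transport \cite{Lee}, Graf, Yip, Sauls and Rainer \cite{GYSR,GYS} found that some
components of the corresponding tensors are independent of the concentration and
phase shift of point-like impurities. Their examples included the $d_{x^2-y^2}$
state of the cuprates and the $E_{1g}$ and $E_{2u}$ states proposed for UPt$_3$.
The last two differ in that only $E_{2u}$ conducts heat universally along the $c$
axis. The universal value remains a standard tool for measuring nodal parameters
\cite{Baglo}. Real defects, however, have a finite size. They generate vertex
corrections, an anisotropic scattering rate, and a renormalization of the gap.

The closest earlier work is that of Durst and Lee \cite{DL}. They treated a
two-dimensional $d$-wave state with a scalar self-energy and a potential reduced
to three internode amplitudes. They showed that the electrical conductivity is not
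universal, and found numerically that the thermal vertex correction dies out with
the impurity density, roughly as an inverse logarithm. That calculation has been
extended to coexisting charge order \cite{Schiff}. Vertex corrections for point
impurities are known in closed form \cite{HWE,Yip}, and finite-size impurities in
chiral states have been treated numerically \cite{NS}. The universality of sound
attenuation has been analyzed for general couplings without vertex corrections
\cite{WSS}. The off-diagonal self-energy is known to move or lift accidental nodes
\cite{Mishra}. We know of no general proof of universality for extended defects,
and we give one here. Its starting point, the positivity of the collision
operator, is familiar from variational transport theory \cite{Ziman}.

We take a smooth, compact Fermi surface in two or three dimensions, with
normalized average $\av{\cdots}$ and density of states $\Nf$ per spin. The
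mean-field order parameter $\Delta_b(p)$ is a smooth function of amplitude
$\Delta_0$. It describes singlet pairing, or triplet pairing with a fixed
${\bf d}$ vector. We allow finitely many disjoint nodes of three kinds.
\begin{itemize}
\item {\it Lines} (points, in two dimensions), across which $\Delta_b$ vanishes
linearly. Either $\Delta_b$ is real, or the line lies in a mirror plane under
which $\Delta_b$ is odd.
\item {\it Linear points}, at which the differential of the complex function
$\Delta_b$ is invertible.
\item {\it Quadratic points} on an $n$-fold axis, $n=4$ or $6$. Here $\Delta_b$
acquires the phase $e^{\pm4\pi i/n}$ under rotation by $2\pi/n$, and its quadratic
Taylor term vanishes only at the node.
\end{itemize}
All three kinds survive small perturbations that respect the symmetry. The lines
and quadratic points form a set $\cN$, which we assume is not empty. The nodal
parameters enter only through a measure supported on $\cN$,
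\begin{equation}
\nu[F]=\lim_{E\to0^+}\av{F\,\delta(|\Delta|-E)} .
\label{nu}
\end{equation}
Here $\Delta$ is the gap dressed by the impurity self-energy. We write $\nu_b$ for
the same measure built from $\Delta_b$.

The defects are nonmagnetic and inversion symmetric. They come in finitely many
species $j$, with densities $n_j$ in fixed proportion, and the ensemble has the
symmetry of the crystal. Let $\Gamma_j=n_j/\pi\Nf$ and $\Gamma=\sum_j\Gamma_j$.
The potentials are
\begin{equation}
\pi\Nf\,u_j(p,p')=\phi(p)^T\,(\tan\hat\delta_j)\,\phi(p') ,
\qquad S_j=\sin\hat\delta_j,\quad C_j=\cos\hat\delta_j .
\end{equation}
The vector $\phi$ lists any finite number of smooth, real, orthonormal form
factors. The phase-shift matrices $\hat\delta_j$ are real and symmetric, and
eigenvalues $\pi/2$ are allowed. Let $\cV$ be the real span of the products
$\phi_a\phi_b$. We assume that no nonzero function in $\cV$ vanishes on an open
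set, as is automatic for analytic form factors on a connected analytic Fermi
surface. We impose two conditions on the potentials.
\begin{itemize}
\item[(a)] Every momentum is scattered: $\sum_j|S_j\phi(p)|^2>0$ for all $p$.
\item[(b)] No zero-energy state of a single defect is invisible at the nodes. That
is, if $z\ne0$ solves
\begin{equation}
\Big[C_j+\av{\phi\phi^T\hat\Delta_b/|\Delta_b|}\tau_3S_j\Big]z=0 ,
\label{bound}
\end{equation}
then $\phi(p)^T\tau_3S_jz$ is nonzero somewhere on the nodal set $\cN$ of
$\Delta_b$.
\end{itemize}
Here $\tau_i$ are the Nambu matrices, and $\hat\Delta=\bD\cdot\bt$ with
$\bD=({\rm Re}\,\Delta,-{\rm Im}\,\Delta,0)$. Equation (\ref{bound}) has solutions
only on a set of potentials of measure zero. Even there, (b) admits every
resonance that couples to the nodes. Point impurities satisfy both conditions for
every phase shift with $\sin\delta\neq0$.

We consider any self-consistent solution that has an impurity band, i.e., a
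zero-energy scattering rate $\gamma(p)\not\equiv0$, and that keeps the symmetries
protecting the nodes. As in Ref.~\cite{GYS}, we work in the hydrodynamic limit
with $k_BT,\hbar\omega\ll\gamma$. The mean fields are held fixed in the response.
Then
\begin{equation}
\frac{\kappa_{ik}}{T}=\frac{\pi^2}{3}k_B^2\,\hbar\Nf\,L[v_i,v_k],\qquad
\eta_{ik,lm}=\hbar\Nf\,L[\pi_{ik},\pi_{lm}] ,
\end{equation}
where ${\bf v}$ is the Fermi velocity and $\pi_{ik}$ is the stress vertex, e.g.,
$\pi_{xy}=v_xp_y$. The response $L$, defined in Eq.~(\ref{kubo}) below, contains
the full $t$-matrix ladder. Put $\gm=\max\gamma$ and $\ell=\ln(\Delta_0/\gm)$. For
a smooth vertex $X$, let $X_\cN$ be the maximum of $|X|$ on $\cN$. Our main result
is the following.

{\it Under conditions {\rm(a)} and {\rm(b)}, and for all sufficiently small
$\Gamma$, the ladder equation has a unique solution,
$\gm\le C\sqrt{\Gamma\Delta_0}$, and}
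\begin{equation}
\Big|L[Y,X]-\nu[YX]\Big|\le\frac{C}{\Delta_0}
\left(\frac{X_\cN Y_\cN}{\ell}+\sqrt{\frac{\ell\,\gm}{\Delta_0}}\right).
\label{main}
\end{equation}
{\it Moreover $\nu[YX]-\nu_b[YX]=O(\sqrt\Gamma)$, so that $L[Y,X]\to\nu_b[YX]$ as
$\Gamma\to0$, whatever the potentials.}

The constant $C$ depends on the Fermi surface, $\Delta_b$, the form factors, the
vertices and the proportions of the species. It is independent of $\Gamma$, and it
is uniform on any compact set of phase-shift matrices obeying (a) and (b). The
crossover to resonant scattering is therefore included. A second bound needs
neither dilution nor any assumption on the nodes. Whenever $\gamma>0$ and the
ladder equation is solvable,
\begin{equation}
L[X,X]\ge\tfrac12\av{X^2\gamma^2/D^3},\qquad D=\sqrt{\gamma^2+|\Delta|^2}.
\label{half}
\end{equation}
The average on the right is the response without vertex corrections.

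Table~I lists the limits for the models of Ref.~\cite{GYS}. These use a
cylindrical or spherical Fermi surface, a gap slope $\mu\Delta_0$ at the line
nodes, and $|\Delta|\simeq\mu_2\Delta_0\theta^2$ at the $E_{2u}$ poles.

\begin{center}
\begin{minipage}{0.85\textwidth}
{\small Table I. Dilute limits for all potentials obeying (a) and (b). The units
are $\kappa_{00}=(\pi^2/3)k_B^2T\Nf v_f^2\tau_{00}$ and
$\eta_{00}=p_f^2\Nf v_f^2\tau_{00}/4$, with $\tau_{00}=\hbar/2\mu\Delta_0$.
Corrections are $O(1/\ell)$. For starred entries they are
$O(\sqrt{\ell\gm/\Delta_0})$.}
\begin{center}
\begin{tabular}{cccc}
\hline\hline
coefficient & $\ d_{x^2-y^2}\ $ & $\ E_{1g}\ $ & $\ E_{2u}\ $\\ \hline
$\kappa_{xx}/\kappa_{00}$ & $4/\pi$ & $1$ & $1$\\
$\kappa_{zz}/\kappa_{00}$ & --- & $0^\star$ & $\mu/\mu_2$\\
$\kappa_{xy}/\kappa_{00}$ & $0$ & $0$ & $0$\\
$\eta_{xy,xy}/\eta_{00}$ & $8/\pi$ & $1$ & $1$\\
$\eta_{xz,xz}/\eta_{00}$ & --- & $0^\star$ & $0^\star$\\
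\hline\hline
\end{tabular}
\end{center}
\end{minipage}
\end{center}

The basal-plane values and the $c$-axis distinction between $E_{1g}$ and $E_{2u}$
thus hold for extended defects. Since $\nu[YX]$ is symmetric in $X$ and $Y$, the
impurity-induced thermal Hall angle in the basal plane is at most $O(1/\ell)$. Yip
found this order for point impurities in a different chiral model \cite{Yip}. Our
entry $8/\pi$ differs from the $2/\pi$ listed in Ref.~\cite{GYS}. This is not a
vertex correction: the ratio $\nu[v_x^2p_y^2]/\nu[v_x^2]$ is $p_f^2/2$ for the
$d$-wave nodes and $p_f^2/4$ for an equatorial line.

We derive these results in six steps, with $\hbar=\Delta_0=1$. The letters $c$ and
$C$ denote positive constants, and $\|\cdot\|$ is the maximum norm for functions.
A prime marks a function of $p'$, and $\avv{\cdots}$ averages over both $p$ and
$p'$.

(i) At zero energy, particle-hole and inversion symmetry make the retarded
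self-energy $\hat\Sigma$ equal to $-i\gamma$ plus a real combination of the
$\tau_i$. The $\tau_3$ part only shifts the band energy $\xi$. Hence
$G^R=(i\gamma-\xi\tau_3-\hat\Delta)^{-1}$, and the self-consistency equations are
\begin{equation}
\hat\Sigma(p)=\sum_j\Gamma_j\,t_j(p,p),\quad
t_j=\tau_3S_jM_j^{-1},\quad M_j=C_j+i\,\cU\tau_3S_j,\quad
\cU=\av{\phi\phi^T\frac{\gamma-i\hat\Delta}{D}},
\label{tmat}
\end{equation}
with $t_j(p,p')=\phi(p)^Tt_j\phi(p')$. The entries of $M_j$ are real quaternions,
i.e., real combinations of $1$ and the $i\tau_k$. So $t_j(p,p')$ is $i$ times a
real quaternion, which reproduces the stated form of $\hat\Sigma$. It also follows
that
\[
\Gamma_j\,t_j(p,p')\,t_j(p,p')^\dagger=W_j ,\qquad
\Gamma_j\,t_j(p,p')\,(\bl\cdot\bt)\,t_j(p,p')^\dagger=W_j\,(R_j\bl)\cdot\bt ,
\]
where $W_j(p,p')\ge0$ is a scalar and $R_j(p,p')$ is a rotation. Let
$W=\sum_jW_j$ and $A=\av{\phi\phi^T\gamma/D}$. The optical theorem,
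$t_j-t_j^\dagger=-2it_jAt_j^\dagger=-2it_j^\dagger At_j$, gives
\begin{equation}
\gamma(p)=\av{W(p,p')\,\gamma'/D'}'=\av{W(p',p)\,\gamma'/D'}' .
\label{opt}
\end{equation}

(ii) Heat and stress couple through vertices $X(p)\tau_3$. Because
$G^R\tau_3G^R=\partial_\xi G^R$ integrates to zero, the retarded-retarded ladder
and its conjugate drop out. The remaining response is
\begin{equation}
L[Y,X]=\int\!\frac{d\xi}{2\pi}\av{{\rm Tr}\big[Y\tau_3\,G^R\hat\Lambda G^A\big]},
\qquad
\hat\Lambda=X\tau_3+\sum_j\Gamma_j\int\!\frac{d\xi'}{\pi}
\av{t_j(p,p')\,(G^R\hat\Lambda G^A)'\,t_j(p,p')^\dagger}' .
\label{kubo}
\end{equation}
Let $\be_3$ be the unit vector along the third Nambu axis, and let
${\bf h}=\bD+\xi\be_3$. The matrix $G^R(\bl\cdot\bt)G^A$ corresponds to the vector
$[(\gamma^2-h^2)\bl+2({\bf h}\cdot\bl){\bf h}+2\gamma\,{\bf h}\times\bl]
/(\gamma^2+h^2)^2$. Integration over $\xi$ gives
\begin{equation}
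\int\!\frac{d\xi}{\pi}\,G^R(\bl\cdot\bt)G^A
=\frac{(\be_+\cdot\bl)\;\be_-\cdot\bt}{D},\qquad
\be_\pm=\frac{\gamma\be_3\pm\be_3\times\bD}{D}.
\end{equation}
Both $\be_\pm$ are unit vectors. Write $\hat\Lambda=\boldsymbol\Lambda\cdot\bt$
and $\be_+\cdot\boldsymbol\Lambda=\gamma\psi$, and define
\begin{equation}
B\chi=\sum_j\av{W_jR_j\be_-'\,\frac{\gamma'\chi'}{D'}}',\qquad
Q\chi=\frac{\be_+\cdot B\chi}{\gamma},\qquad
(\chi_1,\chi_2)=\av{\frac{\gamma^2}{D}\chi_1\chi_2}.
\end{equation}
With $f=X/D$ and $g=Y/D$, the ladder becomes a scalar equation,
\begin{equation}
\psi=f+Q\psi,\qquad L[Y,X]=(g,\psi).
\label{scalar}
\end{equation}
By Eq.~(\ref{opt}), the weight $J_j=W_j\gamma\gamma'/DD'$, summed over $j$, has
both marginals equal to $\gamma^2/D$. The Cauchy--Schwarz inequality then gives
$(Q\chi,Q\chi)\le(\chi,\chi)$. For $\chi=\psi$ this reads
$(\psi-f,\psi-f)\le(\psi,\psi)$, or $(f,\psi)\ge\frac12(f,f)$, which is
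Eq.~(\ref{half}).

The same marginals turn the dissipation into a sum of squares,
\begin{equation}
\cE(\chi)\equiv(\chi,(1-Q)\chi)
=\tfrac12\sum_j\avv{J_j\,\big|\chi\be_+-\chi'R_j\be_-'\big|^2}.
\end{equation}
Put $\bl=B\chi$ and $a=\av{W\gamma'|\chi'|/D'}'$, so that $|\bl|\le a$. The
function $a$ and the components of $\bl$ belong to $\cV$. Apply Jensen's
inequality to the average over $j$ and $p'$, first directly and then after using
$|\chi\be_+-\chi'R_j\be_-'|\ge\big||\chi|-|\chi'|\big|$. This gives
\begin{equation}
\av{|\gamma\chi\be_+-\bl|^2/D}\le2\cE,\qquad
\av{(\gamma|\chi|-a)^2/D}\le2\cE .
\label{jensen}
\end{equation}

(iii) We next bound the equilibrium solution. The space $\cV$ has finite
dimension, so every derivative of $F\in\cV$ is bounded by $C\|F\|$. For
nonnegative $F,F_1\in\cV$, compactness and our assumption on $\cV$ give
\begin{equation}
\av{F}\ge c\|F\|,\qquad\av{FF_1}\ge c\|F\|\,\|F_1\| .
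\label{fin}
\end{equation}
These facts apply to $\gamma$, and to $W$ in each argument. Averaging
Eq.~(\ref{opt}) over $p$ gives $\gm\ge c\|W\|\gm/\|D\|$, so
$\|W\|\le C\|D\|\le C(1+\|\hat\Sigma\|)$. The Cauchy--Schwarz inequality applied
to Eq.~(\ref{tmat}) gives $\|\hat\Sigma\|^2\le\Gamma\|W\|$. Hence
\begin{equation}
\gm\le\|\hat\Sigma\|\le C\sqrt\Gamma,\qquad\|W\|\le C .
\label{apriori}
\end{equation}
The components of $\hat\Sigma$ lie in $\cV$, so their derivatives are also
$O(\sqrt\Gamma)$. Therefore $\Delta$ has the same kinds of nodes as $\Delta_b$,
and $\nu-\nu_b=O(\sqrt\Gamma)$ on smooth functions.

Since $t_jM_j=\tau_3S_j$ and $M_j$ has norm at most 2, condition (a) gives
$\av{W(p,p')}'\ge c\Gamma$. Equations (\ref{opt}), (\ref{fin}) and
(\ref{apriori}) then yield
\begin{equation}
\gamma(p)\ge c\,\Gamma\gm\ge c\,\gm^3 .
\label{low}
\end{equation}

Now let $w(p')=\nu[W(\cdot,p')]$. We claim that condition (b) implies
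\begin{equation}
\|w\|\ge c\|W\| .
\label{vis}
\end{equation}
Suppose this fails along a sequence $\Gamma\to0$. Since $\|w\|\ge c\Gamma$, the
largest of the operator norms $\|t_j\|$ diverges. Pass to a subsequence on which
it belongs to a fixed $j$. Choose a unit vector $y$ with $|t_jy|=\|t_j\|$, and set
$z=M_j^{-1}y/\|t_j\|$. Then $u=\tau_3S_jz$ is a unit vector, $M_jz\to0$, and
$\nu[|\phi^Tu|^2]\le C\|w\|/\|W\|\to0$. The vector $C_jz=M_jz-i\,\cU u$ is
bounded, so $z$ is bounded. By dominated convergence,
$i\,\cU\to\av{\phi\phi^T\hat\Delta_b/|\Delta_b|}$. A limit point of $z$ therefore
violates (b).

This argument also allows the phase shifts to vary in a compact set. It applies
equally to the transposed kernel $W(p',p)$, because $t_j^\dagger$ is obtained from
$t_j$ by $i\,\cU\to-i\,\cU^\dagger$, which has the same limit.

(iv) We need some nodal integrals. For a function $F$ whose size and Lipschitz
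constant are at most 1,
\begin{equation}
\av{F\frac{\gamma^n}{D^{n+1}}}=c_n\,\nu[F]+O(\sqrt{\gm}),\qquad
\av{F\frac{\gamma\bD}{D^3}}=O(\sqrt{\gm}),
\label{nodal}
\end{equation}
where $n=1,2,4$ and $c_1=\pi/2$, $c_2=1$, $c_4=2/3$.

To see this, let $\Delta_s$ be the leading Taylor term of $\Delta$ about the
nearest node $s\in\cN$, and put $\rho=|\Delta_s|$. The distance to $s$ is
$O(\rho^{1/2})$, and $\Delta=\Delta_s+O(\rho^{3/2})$. The surface measure is
$d\nu(s)\,d\rho\,[1+O(\rho^{1/2})]$, averaged over the directions of approach.
Also $\gamma=\gamma(s)+O(\gm\rho)$, where at a quadratic point we use that
$\nabla\gamma=0$ by symmetry. Each kernel $k$ in Eq.~(\ref{nodal}) obeys
\[
|k|\le\gamma/D^2\le\min(1/|\Delta|,\,\gm/|\Delta|^2),\qquad
|\partial_\Delta k|\le C\gamma/D^3,\qquad|\partial_\gamma k|\le C/D^2 .
\]
Replacing $F$, $\Delta$ and the measure by their leading forms thus costs at most
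$C\int d\rho\,\rho^{1/2}\min(1/\rho,\gm/\rho^2)\le C\sqrt{\gm}$. Replacing
$\gamma$ by $\gamma(s)$ costs at most
$C\gm\int_0^1\rho\,d\rho/(\gamma(s)^2+\rho^2)\le C\gm\ell$, by Eq.~(\ref{low}).
Linear points and the rest of the Fermi surface contribute $O(\gm\ell)$. The
remaining $\rho$ integral equals $c_n+O(\gm)$, whatever $\gamma(s)$. For the last
kernel the leading term vanishes, because $\Delta_s/\rho$ averages to zero. It is
odd across a line, and it rotates nontrivially about a quadratic point.

In the same coordinates, for nonnegative $F\in\cV$,
\begin{equation}
\av{1/D}\le C\ell,\qquad\av{F/D}\ge c\,\ell\,\nu[F] .
\label{log}
\end{equation}
The first bound follows from Eq.~(\ref{low}). For the second, the region
$\rho\ge\gm$ gives $\av{F/D}\ge c\ell\nu[F]-C\|F\|$, and Eq.~(\ref{fin}) absorbs
the last term. Finally, Eq.~(\ref{opt}) gives $1\le\|W\|\av{1/D}$. With
Eq.~(\ref{vis}) we obtain $\|w\|\ge c/\ell$.

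(v) The ladder cannot be treated perturbatively, because $Q$ need not be small.
For a real gap and weak scattering it has an eigenvalue $1-O(1/\ell)$. We show
instead that a mode with little dissipation carries little current:
\begin{equation}
|(g,Q\chi)|\le\epsilon_Y\sqrt{\cE(\chi)}\quad\text{for all }\chi,\qquad
\epsilon_Y=C\big(Y_\cN\,\ell^{-1/2}+\ell\sqrt{\gm}\big).
\label{key}
\end{equation}

Let $\bl_\perp$ be the part of $\bl=B\chi$ perpendicular to $\be_+$. By
Eq.~(\ref{jensen}), $\av{|\bl_\perp|^2/D}\le2\cE$. With
${\bf m}=\be_3\times\bD/|\Delta|$, the plane perpendicular to $\be_+$ is spanned
by $\bD/|\Delta|$ and $\be_\perp=(|\Delta|\be_3-\gamma{\bf m})/D$. In the shell
$\gm^{3/4}\le\rho\le\gm^{1/2}$ we have
$\be_\perp\cdot\bl=\lambda_3(s)+O(\gm^{1/4})\|\bl\|$. This shell has
$\int d\rho/\rho=\ell/4$, so
\begin{equation}
\nu[\lambda_3^2]\le C\big(\cE/\ell+\sqrt{\gm}\,\|\bl\|^2\big).
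\label{l3}
\end{equation}

It remains to bound $\|\bl\|$. From
$(\gamma/D)\,{\bf m}\cdot\bl=(|\Delta|/D)\lambda_3-\be_\perp\cdot\bl$ we get
$(\gamma/D)^2|\bl|^2\le2|\bl_\perp|^2+3\lambda_3^2$. Multiply by
$\gamma^2/D^3\le1/D$, average, and use Eqs.~(\ref{nodal}) and (\ref{l3}). The
result is
\[
\nu[|\bl|^2]\le C\big(\cE+\sqrt{\gm}\,\|\bl\|^2\big).
\]
The two inequalities (\ref{jensen}) together imply $\av{(a-|\bl|)^2/D}\le8\cE$.
Inserting the weight $\gamma^2/D^2\le1$ and using Eq.~(\ref{nodal}) gives
$\nu[(a-|\bl|)^2]\le8\cE+C\sqrt{\gm}\|a\|^2$. Hence
\begin{equation}
\nu[a]\le C\big(\sqrt\cE+\gm^{1/4}\|a\|\big).
\label{nua}
\end{equation}
By the definitions of $a$ and $w$, we also have $\nu[a]=\av{w\gamma|\chi|/D}$.
Equations (\ref{fin}) and (\ref{jensen}) then give
\[
c\|w\|\,\|a\|\le\av{wa}\le\av{w\gamma|\chi|}+C\|w\|\sqrt\cE
\le C\nu[a]+C\|w\|\sqrt\cE .
\]
With $\|w\|\ge c/\ell$ and Eq.~(\ref{nua}), this becomes
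$\|a\|\le C\ell(\sqrt\cE+\gm^{1/4}\|a\|)$. For small $\Gamma$ the last term can be
absorbed, and
\begin{equation}
\|\bl\|\le\|a\|\le C\ell\sqrt\cE .
\label{sup}
\end{equation}
By Eq.~(\ref{nodal}),
\[
(g,Q\chi)=\av{Y\,\frac{\gamma^2\lambda_3+\gamma(\be_3\times\bD)\cdot\bl}{D^3}}
=\nu[Y\lambda_3]+O(\sqrt{\gm})\|\bl\| .
\]
Inserting Eqs.~(\ref{l3}) and (\ref{sup}) proves Eq.~(\ref{key}).

The adjoint $Q^\dagger$ has the same form as $Q$, with $\be_+$ and $\be_-$
exchanged, $W_j(p,p')\to W_j(p',p)$ and $R_j(p,p')\to R_j(p',p)^T$. It has the
same $\cE$, so it also obeys Eq.~(\ref{key}).

(vi) If $\chi=Q\chi$, then $\cE(\chi)=0$, and Eq.~(\ref{sup}) gives $\chi=0$. As
$Q$ has finite rank, Eq.~(\ref{scalar}) has a unique solution. Write it as
$\psi=f+\psi_1$, so that $(1-Q)\psi_1=Qf$. Then
$\cE(\psi_1)=(f,Q^\dagger\psi_1)\le\epsilon_X\sqrt{\cE(\psi_1)}$, and therefore
\begin{equation}
L[Y,X]=(g,f)+(g,Qf)+(g,Q\psi_1),\qquad|(g,Q\psi_1)|\le\epsilon_X\epsilon_Y .
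\label{sum}
\end{equation}
The first term is $\nu[YX]+O(\sqrt{\gm})$. For the second, Eqs.~(\ref{nodal}) and
(\ref{apriori}) give
\[
|(g,Qf)|\le\avv{\frac{|Y|\gamma}{D^2}\,W\,\frac{|X'|\gamma'}{D'^2}}
\le C\,X_\cN Y_\cN\,\nu[w]+C\sqrt{\gm} .
\]
Apply Eq.~(\ref{log}) to each argument of $W$. Then use
$2/\gamma\gamma'\le\gamma^{-2}+\gamma'^{-2}$ and the marginals of $J_j$:
\[
c\,\ell^2\nu[w]\le\avv{\frac{W}{DD'}}=\sum_j\avv{\frac{J_j}{\gamma\gamma'}}
\le\av{\frac1D}\le C\ell .
\]
Thus $\nu[w]\le C/\ell$. Adding the three terms of Eq.~(\ref{sum}) completes the
proof of Eq.~(\ref{main}).

Two examples with point impurities on a spherical Fermi surface show the limits of
this result. Their ladders are of the type solved in Refs.~\cite{HWE,Yip}. When
$\av{\Delta/D}=0$, the rate $\gamma$ is constant and
$t=(\tau_3\cot\delta+i\bar g)^{-1}$ with $\bar g=\av{\gamma/D}$. Then
$W=1/\av{1/D}$, and $R$ is a rotation about $\be_3$ with
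\[
R_{22}=-\zeta,\qquad\zeta=\frac{\cot^2\delta-\bar g^2}{\cot^2\delta+\bar g^2}.
\]
The vertex correction $\bl=B\psi$ is a constant vector.

First take the $E_{1g}$ state with the uniaxial stress vertex $X=3\hat p_z^2-1$.
Only $\lambda_3$ is driven, and
$\lambda_3=W\av{(X+\lambda_3)\gamma^2/D^3}$. For every phase shift,
\begin{equation}
L[X,X]=\av{\frac{X^2\gamma^2}{D^3}}
+\frac{\av{X\gamma^2/D^3}^2}{\av{|\Delta|^2/D^3}}
=\nu[1]\Big(1+\frac1\ell+O(\ell^{-2})\Big).
\end{equation}
The order $1/\ell$ in Eq.~(\ref{main}) therefore cannot be improved.

Second, take the real triplet state
$\Delta=\Delta_0\hat p_z(\hat p_x^2+\hat p_y^2)$. It has exactly the same
$|\Delta|$ as the $E_{2u}$ state $\Delta_0\hat p_z(\hat p_x+i\hat p_y)^2$, and
hence the same $\gamma$ and density of states. Its quadratic nodes have no phase
winding. They are accidental and lie outside our class, although point impurities
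do not lift them. For $X=v_z$, parity gives $\lambda_3=0$ and
$\lambda_2=W\zeta\,(b+\lambda_2\av{\Delta^2/D^3})$, where
$b=\av{v_z\gamma\Delta/D^3}$. So
\begin{equation}
L[v_z,v_z]=\av{\frac{v_z^2\gamma^2}{D^3}}
+\frac{\zeta\,b^2}{\av{\gamma^2/D^3}+(1-\zeta)\av{\Delta^2/D^3}} .
\end{equation}
The two poles have total weight $\nu_P=1/2\Delta_0$, and the line has weight
$\nu_L=1/\Delta_0$. As $\Gamma\to0$, the first term tends to $v_f^2\nu_P$, while
$b\to v_f\nu_P$, $\av{\gamma^2/D^3}\to\nu_P+\nu_L$, and $\av{\Delta^2/D^3}$ grows
like $\ell$. At resonance $\zeta=-1$, and the second term vanishes in the limit.
For any other fixed phase shift, $(1-\zeta)\ell=O(\gamma^2\ell^3)\to0$, and the
second term tends to $v_f^2\nu_P^2/(\nu_P+\nu_L)$. Hence
\begin{equation}
\lim_{\Gamma\to0}\frac{\kappa_{zz}}{\kappa_{zz}(E_{2u})}=
\begin{cases}1,&\delta=\pi/2,\\ 4/3,&\delta\ne\pi/2 .\end{cases}
\end{equation}
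A quadratic opening of the gap is thus not sufficient for universal $c$-axis
transport. The $E_{2u}$ state is universal because its phase also winds around the
poles.

In summary, the residual heat conductivity and viscosity measure the nodal
parameters of the gap without any knowledge of the defect potential, up to
corrections of order $1/\ln(\Delta_0/\gamma)$. The $c$-axis test of pairing in
UPt$_3$ proposed in Ref.~\cite{GYS} does not rely on point-like scattering. The
same is not true of the electrical conductivity or the Wiedemann-Franz ratio
\cite{DL}. Our proof is confined to the quasiclassical $t$-matrix theory, which
omits localization corrections and the gap-velocity and intrinsic Hall
contributions to the heat current. We have not evaluated the constant in
Eq.~(\ref{main}), and it may be large for long-ranged potentials. Crossing line
nodes, non-unitary states, and potentials that violate (b) remain open.

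\end{document}
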